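\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\jump}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Tr}{\mathrm{Tr}^{+}}
\newcommand{\Gp}{\Gamma^{+}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Leb}{\mathrm{Leb}}

\title{Densities for piecewise deterministic Markov processes:\\
necessary and sufficient conditions}
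\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when a piecewise deterministic Markov process with boundary induces a substochastic semigroup on the $L^1$ space of a given $\sigma$-finite measure. The criterion consists of one condition on the deterministic motion and one on a single jump, and it allows singular post-jump distributions. We also identify the generator, whether or not the process explodes: it is the closure of the Fokker--Planck operator in a weighted graph norm. This follows from a perturbation theorem of Kato type in which the domain is described completely. For smooth jump maps the criterion becomes a rank condition. For a kinetic model with resetting it becomes absolute continuity of almost all projections of the resetting measure.

\medskip\noindent
\emph{Keywords:} substochastic semigroup, singular jump distribution, Fokker--Planck operator, explosion, invariant density.

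\noindent\emph{MSC:} 47D06, 60J25, 60J35.
\end{abstract}

\section{Introduction}

A piecewise deterministic Markov process (PDMP), in the sense of Davis \cite{davis84}, moves in a set $E$ along the trajectories of a dynamical system $\phi$ and is interrupted by jumps. A jump occurs either spontaneously, at a state-dependent rate $q$, or because the trajectory has reached the outgoing boundary $\Gp$. In both cases the new position is drawn from a kernel $\jump$. The monographs \cite{davis93,RT} describe the theory and many applications.

Fix a $\sigma$-finite measure $m$ on $E$. If $X(0)$ has a density with respect to $m$, does $X(t)$ have one, and which operator governs its evolution? For processes without boundary and with non-singular jumps, Tyran-Kami\'nska \cite{T09} described the densities by a substochastic semigroup on $L^1(E,m)$. Gwi\.zd\.z and Tyran-Kami\'nska \cite{GT} extended this to processes with boundary under four hypotheses. The flow must have a Jacobian cocycle, and $q$ must be locally integrable along entire trajectories. The measure $m$ must disintegrate along trajectories through finite measures $m^{\pm}$ on the outgoing and incoming boundaries. Finally, $\jump$ must send measures with densities with respect to $m+m^+$ to measures with densities with respect to $m+m^-$. They prove that the process then induces a substochastic semigroup, generated by some extension of the Fokker--Planck operator \cite[Theorems 2.5 and 2.8]{GT}. Tyran-Kami\'nska \cite{T20} later showed that this extension is the closure precisely when the semigroup loses no mass.

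These hypotheses exclude, for instance, a process that is reset from the boundary to a hypersurface inside $E$. Such processes may nevertheless have densities. L\"ocherbach \cite{L} showed, for systems of interacting neurons, that a random jump time can restore the density destroyed by a jump, and deduced absolute continuity of the invariant measure. Fokker--Planck equations and transfer operators for hybrid systems with resets, some with measure-valued sources, are derived in \cite{Bect,Oprea,KCL,KL}. We know of no earlier necessary and sufficient condition for general PDMPs.

Our purpose is to give one. Theorem~\ref{t:main} characterizes, for arbitrary characteristics $(\phi,q,\jump)$ and arbitrary $m$, the processes that induce a substochastic semigroup. For a flow the criterion says that the motion is non-singular and that the trajectory issuing from a typical post-jump position spends no time in a given null set. Theorem~\ref{t:gen} identifies the generator and its whole domain whenever the semigroup exists. For explosive processes this goes beyond \cite{GT,T20} even under the hypotheses of those papers. As a complement, Theorem~\ref{t:inv} describes the invariant densities through the process observed at jump times.

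The abstract part of the argument is in Section~\ref{s:pert}. Its generation statement follows Kato \cite{kato}, in the form for non-densely defined operators developed in \cite{GT,T20}. The new point is the description of the domain by a weighted norm. For additive perturbations, a different description, through extensions of the operators to spaces of measurable functions, can be found in \cite[Chapter 6]{BA}; see also \cite{ALM} for the associated honesty theory.

Section~\ref{s:proofs} proves the results stated in Section~\ref{s:main}. Section~\ref{s:ex} applies them to smooth jump maps, to a bouncing ball and to a kinetic model with resetting. Auxiliary facts on strong continuity and on the transport operator are collected in Appendix~\ref{s:app}.

\section{Main results}\label{s:main}

\subsection{Preliminaries}\label{s:prelim}

Let $\widetilde E$ be a separable metric space. Let $\phi\colon[0,\infty)\times\widetilde E\to\widetilde E$ be a \emph{semiflow}, that is, a continuous map with $\phi_0=\mathrm{id}$ and $\phi_{t+s}=\phi_t\circ\phi_s$. We call it a \emph{flow} if it extends with these properties to all real times. Let $E$ and $\Gp$ be disjoint Borel subsets of $\widetilde E$, and let $t_+\colon E\to(0,\infty]$ be a Borel function such that
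\[
\phi_t(x)\in E\ \text{ for } 0\le t<t_+(x),\qquad
\phi_{t_+(x)}(x)\in\Gp\ \text{ if } t_+(x)<\infty .
\]
An incoming boundary, if there is one, is simply a part of $E$. The jump rate is a Borel function $q\colon E\to[0,\infty)$ such that, for each $x\in E$,
\[
Q_t(x)=\int_0^t q(\phi_r(x))\,dr,\qquad 0\le t\le t_+(x),
\]
is finite for some $t>0$. The jump distribution $\jump$ is a transition probability from $E\cup\Gp$ to $E$. These data serve only to define the process; compare \cite[Section 2.1]{GT}, where $\phi$ is a flow.

Put $F_x(t)=e^{-Q_t(x)}$ for $t<t_+(x)$ and $F_x(t)=0$ for $t\ge t_+(x)$. Under $\PP_x$ the first jump time satisfies $\PP_x(\tau_1>t)=F_x(t)$, and $X(t)=\phi_t(x)$ for $t<\tau_1$. If $\tau_1<\infty$, then $X(\tau_1)$ is drawn from $\jump(\phi_{\tau_1}(x),\cdot)$ and the construction is repeated. This gives jump times $\tau_n$, and the \emph{minimal process} is killed at $\tau_\infty=\lim_n\tau_n$. We write $N_t=\#\{n\ge1:\tau_n\le t\}$. The process, together with its jump times, starts afresh at each fixed time and at each $\tau_n$; see \cite{davis93,GT}. In particular, the kernels
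\[
P_t(x,C)=\PP_x(X(t)\in C,\ t<\tau_\infty),\qquad
T_t(x,C)=F_x(t)\one_C(\phi_t(x))
\]
form two jointly measurable semigroups.

Kernels act on functions as $P\psi$ and on measures as $\nu P$. The norm $\|\cdot\|$ is total variation, and $\nu\sim\nu'$ means that two measures have the same null sets. Let $m$ be a nonzero $\sigma$-finite Borel measure on $E$, and fix a probability measure $m_0\sim m$. \emph{We identify $f\in L^1=L^1(E,m)$ with the signed measure $fm$.} A \emph{substochastic semigroup} is a $C_0$-semigroup of positive contractions on $L^1$. It is \emph{stochastic} if it preserves the norms of nonnegative elements. The process \emph{induces a substochastic semigroup} if the formula $P(t)f=fP_t$ defines one.

Let $\zeta(x)=\sup\{t:F_x(t)>0\}$, so that $0<\zeta(x)\le t_+(x)$. If $\zeta(x)<t_+(x)$, then $Q_{\zeta(x)}(x)=\infty$, because $q$ is integrable along an initial piece of the trajectory of $\phi_{\zeta(x)}(x)$. For $\lambda\ge0$ define
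\begin{align*}
U^0_\lambda\psi(x)&=\int_0^{\zeta(x)}e^{-\lambda t-Q_t(x)}\psi(\phi_t(x))\,dt
 =\int_0^\infty e^{-\lambda t}T_t\psi(x)\,dt,\\
H_\lambda\psi(x)&=\one_{\{t_+(x)<\infty\}}\,e^{-\lambda t_+(x)-Q_{t_+(x)}(x)}\,\psi(\phi_{t_+(x)}(x)),\\
\K_\lambda\psi(x)&=\EE_x\big[e^{-\lambda\tau_1}\psi(X(\tau_1));\ \tau_1<\infty\big].
\end{align*}
Here $H_\lambda$ is a kernel from $E$ to $\Gp$, and $\K_0$ is the kernel of the chain $(X(\tau_n))$. For $\lambda>0$, the law of $\tau_1$ gives
\begin{equation}\label{e:K}
\K_\lambda\psi=U^0_\lambda(q\jump\psi)+H_\lambda\jump\psi,\qquad
U^0_\lambda(\lambda+q)+H_\lambda1=1.
\end{equation}
Splitting time at the jumps, as in \cite[Section 4.2]{GT}, gives
\begin{equation}\label{e:U}
U_\lambda:=\int_0^\infty e^{-\lambda t}P_t\,dt=\sum_{n=0}^\infty\K_\lambda^nU_\lambda^0 .
\end{equation}

\subsection{Existence of the induced semigroup}\label{s:exist}

The time that the trajectory of $x$ can spend in a Borel set $C\subseteq E$ before it has to jump is
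\[
V(x,C)=\int_0^{\zeta(x)}\one_C(\phi_t(x))\,dt .
\]
We call a positive measure $\nu$ on $E$ \emph{admissible} if, for every Borel set $Z\subseteq E$,
\[
m(Z)=0\quad\Longrightarrow\quad V(x,Z)=0\ \text{ for $\nu$-a.e. }x .
\]
Admissible measures can be very singular. For translation on the real line with Lebesgue measure, every measure is admissible.

Our first condition concerns the deterministic motion.

\begin{assumption}\label{a:flow}
A Borel set $Z\subseteq E$ satisfies $m(Z)=0$ if and only if $V(x,Z)=0$ for $m$-a.e.\ $x$.
\end{assumption}

For the second condition, define a finite measure on $\Gp$ by
\[
\rho(C)=m_0\{x:\ t_+(x)<\infty,\ Q_{t_+(x)}(x)<\infty,\ \phi_{t_+(x)}(x)\in C\}.
\]
Its null sets do not depend on the choice of $m_0$. The measure $qm+\rho$ describes the points from which jumps take place.

\begin{assumption}\label{a:jump}
The measure $(qm+\rho)\jump$ is admissible.
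\end{assumption}

\begin{theorem}\label{t:main}
Let $X$ be the minimal process of Section~\ref{s:prelim}.
\begin{enumerate}[\upshape(a)]
\item The process induces a substochastic semigroup on $L^1(E,m)$ if and only if Assumptions~\ref{a:flow} and~\ref{a:jump} hold.
\item Suppose that Assumption~\ref{a:flow} holds and Assumption~\ref{a:jump} fails. Then there is $\delta>0$ such that $fP_t$ has a nonzero singular part for every $t\in(0,\delta)$ and every a.e.\ positive $f\in L^1$.
\end{enumerate}
\end{theorem}

For flows the first assumption takes a familiar form, and strong continuity is automatic.

\begin{corollary}\label{c:flow}
Let $\phi$ be a flow. Then Assumption~\ref{a:flow} is equivalent to
\begin{equation}\label{e:ns}
m\{x\in E:\ t<\zeta(x),\ \phi_t(x)\in Z\}=0\quad\text{whenever } t>0 \text{ and } m(Z)=0 .
\end{equation}
Moreover, the following are equivalent:
\begin{enumerate}[\upshape(a)]
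\item $fP_t\in L^1$ for all $f\in L^1$ and $t>0$;
\item the process induces a substochastic semigroup on $L^1$;
\item condition \eqref{e:ns} and Assumption~\ref{a:jump} hold.
\end{enumerate}
\end{corollary}

Both results are proved in Section~\ref{s:p1}.

\begin{remark}\label{r:GT}
Theorem 2.5 of \cite{GT} is a special case of the implication (c)$\Rightarrow$(b). Assumption 2.1 of that paper gives \eqref{e:ns}. The formulas for integration along trajectories in \cite[Remark 2.3]{GT}, in which the Jacobian is strictly positive, show that $\rho\ll m^+$ and that the restriction of $m^-$ to $E$ is admissible. Assumption 2.4 of that paper then gives $(qm+\rho)\jump\ll m+m^-$, and our Assumption~\ref{a:jump} follows.
\end{remark}

\begin{remark}
For semiflows, \eqref{e:ns} is weaker than Assumption~\ref{a:flow}. Take the shift on $E=C([0,\infty))$, $q=0$ and $m=\mathbb W_0+\int_\R\mathbb W_y\,dy$, where $\mathbb W_y$ is the law of Brownian motion started at $y$. Then \eqref{e:ns} holds. However, $Z=\{\omega:\omega(0)=0\}$ has $m(Z)=1$, while $V(\cdot,Z)=0$ a.e.
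\end{remark}

\subsection{The generator and its domain}\label{s:gen}

Let Assumption~\ref{a:flow} hold. Singular jumps produce densities that are discontinuous along trajectories, so we let the transport operator take values in measures.

A \emph{test function} is a bounded Borel function $\psi$ on $E\cup\Gp$ for which there is a Borel function $\X\psi$ on $E$ such that $\X\psi/(1+q)$ is bounded and
\[
\psi(\phi_t(x))=\psi(x)+\int_0^t\X\psi(\phi_s(x))\,ds
\]
for all $x\in E$ and all finite $t\le t_+(x)$ with $Q_t(x)<\infty$. Two choices of $\X\psi$ differ on a set $Z$ with $V(\cdot,Z)\equiv0$, so they agree $m$-a.e.

Let $\D$ be the set of all $f\in L^1$ with $qf\in L^1$ for which there are finite signed measures $\T f$ on $E$ and $\Tr f$ on $\Gp$ such that
\begin{equation}\label{e:green}
\int_E f\,\X\psi\,dm=\int_E\psi\,d(\T f)+\int_{\Gp}\psi\,d(\Tr f)
\end{equation}
for every test function $\psi$. For example, take translation on $E=[0,1)$ with Lebesgue measure and $q=0$. Then $\D$ consists of the functions of bounded variation, $\T f=-f'-f(0^+)\delta_0$ and $\Tr f=f(1^-)\delta_1$.

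Let $\M$ be the space of finite signed measures $\nu$ on $E$ such that $|\nu|$ is admissible. It is closed in total variation and contains $L^1$. The following result is proved in Appendix~\ref{s:app}.

\begin{theorem}\label{t:transport}
Suppose that Assumption~\ref{a:flow} holds. Then $\D$ is dense in $L^1$, and $\T f$ and $\Tr f$ are uniquely determined by $f\in\D$. Put $\A f=\T f-qf$. For every $\lambda>0$ the operator $\lambda-\A$ is a bijection of $\D$ onto $\M$, and
\begin{equation}\label{e:resA}
(\lambda-\A)^{-1}\nu=\nu U^0_\lambda,\qquad \Tr(\nu U^0_\lambda)=\nu H_\lambda,\qquad \nu\in\M .
\end{equation}
\end{theorem}

Put $\B f=(qf+\Tr f)\jump$ for $f\in\D$. The \emph{Fokker--Planck operator} is
\begin{equation}\label{e:L}
Lf=\A f+\B f,\qquad \D(L)=\{f\in\D:\ \A f+\B f\in L^1\}.
\end{equation}
Thus the singular parts of $\T f$ and $\B f$ have to cancel. This one requirement contains the boundary condition on the incoming boundary and the transmission conditions on all interior sets that receive jumps. Finally, let
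\[
w(x)=1-\EE_x\big(e^{-\tau_\infty}\big)=1-\lim_{n\to\infty}\K_1^n1(x).
\]
We have $0<w\le1$, and $w(x)=1$ exactly when the process started at $x$ almost surely does not explode.

\begin{theorem}\label{t:gen}
Suppose that Assumptions~\ref{a:flow} and~\ref{a:jump} hold, and let $G$ be the generator of the induced semigroup.
\begin{enumerate}[\upshape(a)]
\item Let $f,g\in L^1$. Then $f\in\D(G)$ and $Gf=g$ if and only if there are $f_n\in\D(L)$ such that
\[
\int_E|f_n-f|\,dm+\int_E|Lf_n-g|\,w\,dm\longrightarrow0 .
\]
In particular, $G$ extends $L$.
\item The operator $G$ is the closure of $L$ in $L^1$ if and only if $w=1$ a.e., that is, if and only if the semigroup is stochastic.
\item We have $G=L$ if and only if $x\mapsto\EE_x(N_t)$ is essentially bounded for some, equivalently for every, $t>0$.
\end{enumerate}
\end{theorem}

We prove this theorem in Section~\ref{s:p2}.

\begin{remark}
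By \eqref{e:K} and \eqref{e:resA}, $\D(L)$ consists of the functions $f=\nu U_1^0$ with $\nu\in\M$ and $\nu-\nu\K_1\in L^1$, and then $f-Lf=\nu-\nu\K_1$. Under the hypotheses of \cite{GT}, Lemma~\ref{l:key} and Remark~\ref{r:GT} show that such a $\nu$ has a density with respect to $m+m^-$. Comparing with \cite[Section 4.2]{GT}, we see that $L$ is then the operator called $A_\Psi+B$ there. In that setting, (b) is due to \cite{T20}. Part (c) replaces the sufficient conditions of \cite[Corollary 2.9]{GT} by an exact one; it is a probabilistic counterpart of the range condition in \cite[Theorem 2.5]{T20}.
\end{remark}

\subsection{Invariant densities}\label{s:inv}

A \emph{density} is a nonnegative $f_*\in L^1$ of norm one. It is \emph{invariant} if $P(t)f_*=f_*$ for all $t$. The correspondence with finite invariant measures of $\K_0$ goes back to \cite{costa,davis93}, and $\sigma$-finite invariant measures of a related kernel were used in \cite{DC}. The next theorem is a version for our setting, with no bound on the number of jumps. Its proof is in Section~\ref{s:p3}.

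\begin{theorem}\label{t:inv}
Suppose that Assumptions~\ref{a:flow} and~\ref{a:jump} hold and that $\K_0(x,E)=1$ for $m$-a.e.\ $x$. A density $f_*$ is invariant if and only if
\begin{enumerate}[\upshape(1)]
\item $f_*=\pi U^0_0$ for a positive measure $\pi$ with $\pi\K_0=\pi$, and
\item $w=1$ a.e.\ on $\{f_*>0\}$.
\end{enumerate}
If $\pi$ is finite, then {\upshape(2)} follows from {\upshape(1)}. For an invariant density the measure $\pi$ is unique, $\sigma$-finite and admissible. It is finite if and only if $f_*\in\D(L)$, and then $\pi=\B f_*$.
\end{theorem}

\begin{remark}
Infinite $\pi$ do occur. Take $E=\mathbb Z$ with counting measure, $\phi_t=\mathrm{id}$, $q(n)=1+n^2$ and $\jump(n,\cdot)=\frac12(\delta_{n-1}+\delta_{n+1})$. The chain $\K_0=\jump$ is recurrent, so there is no explosion. Counting measure is invariant for $\K_0$, so a multiple $f_*$ of $1/q$ is an invariant density, and $\int qf_*\,dm=\infty$. Hence the finiteness of the stationary jump rate, which is stated as a conclusion in \cite[Theorem 2.13]{GT}, has to be assumed there.
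\end{remark}

\section{A perturbation theorem with an exact domain}\label{s:pert}

\subsection{Measure-valued perturbations}

In this section $(E,\mathcal E,m)$ is any $\sigma$-finite measure space. Let $\M$ be a closed linear space of finite signed measures which contains $L^1$ and is stable under $\nu\mapsto|\nu|$. Let $\D$ be a dense subspace of $L^1$, and let $\A,\B\colon\D\to\M$ be linear. We assume the following.
\begin{enumerate}[(i)]
\item For each $\lambda>0$ the operator $\lambda-\A\colon\D\to\M$ is bijective, and the operators $R_\lambda=(\lambda-\A)^{-1}$ and $K_\lambda=\B R_\lambda$ are positive.
\item $\lambda\|R_\lambda\nu\|+\|K_\lambda\nu\|\le\|\nu\|$ for all $\lambda>0$ and all nonnegative $\nu\in\M$.
\item $\|K_\lambda\nu\|\to0$ as $\lambda\to\infty$, for each $\nu\in\M$.
\end{enumerate}
Define $L$ by \eqref{e:L}. For $\nu\ge0$, condition (ii) gives $\lambda\|R_\lambda K_\lambda^n\nu\|\le\|K_\lambda^n\nu\|-\|K_\lambda^{n+1}\nu\|$. Hence
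\[
W_\lambda=\sum_{n=0}^\infty R_\lambda K_\lambda^n
\]
converges strongly to a positive operator from $\M$ to $L^1$, with $\lambda\|W_\lambda\|\le1$. Since $W_\lambda=R_\lambda+W_\lambda K_\lambda$, we have
\begin{equation}\label{e:left}
(\lambda-\A-\B)R_\lambda\nu=\nu-K_\lambda\nu,\qquad W_\lambda(\lambda-\A-\B)f=f
\end{equation}
for $\nu\in\M$ and $f\in\D$. The following generation result is a variant of \cite[Theorem 3.1]{GT} and \cite[Theorem 2.1]{T20}.

\begin{lemma}\label{l:kato}
The restrictions of $W_\lambda$ to $L^1$ form the resolvent of the generator $G$ of a substochastic semigroup, and $G$ extends $L$.
\end{lemma}

\begin{proof}
For $0<r<1$ the operator $\lambda-\A-r\B=(I-rK_\lambda)(\lambda-\A)$ has the inverse $\sum_nr^nR_\lambda K_\lambda^n$. These inverses satisfy the resolvent identity, have norm at most $1/\lambda$, and converge strongly to $W_\lambda$ as $r\uparrow1$. So the operators $W_\lambda$ satisfy the resolvent identity.

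As $\lambda\to\infty$, we have $\lambda R_\lambda f-f=R_\lambda\A f\to0$ for $f\in\D$, and therefore $\lambda R_\lambda f\to f$ for all $f\in L^1$. Also $\|\lambda W_\lambda f-\lambda R_\lambda f\|\le\|K_\lambda f\|\to0$. Thus $\lambda W_\lambda f\to f$, and the restrictions of $W_\lambda$ to $L^1$ have trivial common kernel and dense common range. They are therefore the resolvent of a densely defined operator $G$, to which the Hille--Yosida theorem applies. The semigroup is positive because its resolvent is. The second identity in \eqref{e:left} shows that $G$ extends $L$.
\end{proof}

\subsection{The domain of the perturbed generator}

Write $R,K,W$ for $R_1,K_1,W_1$. Define a seminorm on $L^1$ by $\|g\|_*=\|W|g|\|$. Then
\begin{equation}\label{e:star}
\|Wg\|\le\|g\|_*\le\|g\| .
\end{equation}

\begin{theorem}\label{t:abs}
Assume {\upshape(i)--(iii)}, and let $G$ be as in Lemma~\ref{l:kato}.
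\begin{enumerate}[\upshape(a)]
\item For $f,g\in L^1$ we have $f\in\D(G)$ and $Gf=g$ if and only if there are $f_n\in\D(L)$ with $\|f_n-f\|+\|Lf_n-g\|_*\to0$.
\item The operator $G$ is the closure of $L$ if and only if $\|K^nv\|\to0$ for all nonnegative $v\in L^1$.
\item For nonnegative $v\in L^1$ we have $Wv\in\D(L)$ if and only if $\sum_n\|K^nv\|<\infty$.
\end{enumerate}
\end{theorem}

Part (b) corresponds to \cite[Theorem 2.8]{T20}; here it is a by-product of the proof of (a). The obstacle in (a) is that the partial sums of the series for $Wv$ need not belong to $\D(L)$, since they leave a remainder $K^nv$ which may be singular. The next lemma exchanges such a remainder for a function without increasing either of the two norms.

\begin{lemma}\label{l:lift}
For every nonnegative $\eta\in\M$ there are nonnegative $u\in\D$ and $h\in L^1$ such that
\[
(1-\A-\B)u=\eta-h,\qquad \|h\|\le\|\eta\|,\qquad Wh\le W\eta .
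\]
\end{lemma}

\begin{proof}
Put $\eta_0=\eta$. By (iii) we can choose successively $\lambda_k>1$ so that $\eta_{k+1}=K_{\lambda_k}\eta_k$ satisfies $\|\eta_{k+1}\|\le\frac12\|\eta_k\|$. Let $u_k=R_{\lambda_k}\eta_k$ and $h_k=(\lambda_k-1)u_k$. These are nonnegative elements of $L^1$, and (ii) gives
\[
\|h_k\|\le\|\eta_k\|-\|\eta_{k+1}\| .
\]
So $h=\sum_kh_k$ belongs to $L^1$ and $\|h\|\le\|\eta\|$. Since $(1-\A)u_k=\eta_k-h_k$, we have
\[
R(\eta_k-h_k)=u_k,\qquad K(\eta_k-h_k)=\B u_k=\eta_{k+1}.
\]
The series $\nu=\sum_k(\eta_k-h_k)$ converges absolutely in $\M$. Put $u=R\nu=\sum_ku_k\ge0$. By \eqref{e:left},
\[
(1-\A-\B)u=\nu-K\nu=\eta-h .
\]
Applying $W$ gives $W\eta-Wh=u\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:abs}]
(a) Suppose that such $f_n$ exist. We have $f_n=W(f_n-Lf_n)$ by \eqref{e:left}, and \eqref{e:star} lets us pass to the limit. This gives $f=W(f-g)$, which means that $f\in\D(G)$ and $Gf=g$.

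Conversely, let $f=Wv$ with $v\in L^1$, so that $Gf=f-v$. By linearity we may assume $v\ge0$. Let $u_n,h_n$ be given by Lemma~\ref{l:lift} for $\eta=K^nv$, and put
\[
f_n=\sum_{j=0}^{n-1}RK^jv+u_n\in\D .
\]
Then $(1-\A-\B)f_n=(v-K^nv)+(K^nv-h_n)=v-h_n\in L^1$. Hence $f_n\in\D(L)$, and
\begin{equation}\label{e:approx}
f-f_n=Wh_n,\qquad Lf_n-Gf=h_n-Wh_n .
\end{equation}
Now $\|h_n\|_*=\|Wh_n\|\le\|WK^nv\|$. The right side tends to zero, because $WK^nv$ is a tail of the convergent series for $Wv$. This proves (a).

(b) If $\|K^nv\|\to0$, then $\|h_n\|\to0$ in \eqref{e:approx}. So the condition implies that $\D(L)$ is a core for $G$. For the converse put $\beta(\nu)=\lim_n(K^n\nu)(E)$. The limit exists by monotonicity for $\nu\ge0$, and it defines a bounded linear functional on $\M$ with $\beta\circ K=\beta$. By \eqref{e:left}, $\beta$ vanishes on the range of $1-L$. If $G$ is the closure of $L$, this range is dense in $L^1$, so $\beta=0$ on $L^1$.

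(c) If the series converges, then $\nu=\sum_nK^nv$ belongs to $\M$, $Wv=R\nu$ and $\nu-K\nu=v$. So $Wv\in\D(L)$. Conversely, let $Wv\in\D(L)$ and write $Wv=R\nu$ with $\nu\in\M$. Then $v=(1-L)Wv=\nu-K\nu$, and hence
\[
\sum_{j<n}\|K^jv\|=\Big\|\sum_{j<n}K^jv\Big\|=\|\nu-K^n\nu\|\le2\|\nu\| .\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

We return to the setting of Section~\ref{s:main}.

\subsection{Proofs of Theorem~\ref{t:main} and Corollary~\ref{c:flow}}\label{s:p1}

For each $x$ and each $\lambda\ge0$ we have $U^0_\lambda(x,\cdot)\sim V(x,\cdot)$. So a positive measure $\nu$ is admissible if and only if $\nu U_\lambda^0\ll m$, and Assumption~\ref{a:flow} says that $m_0U_1^0\sim m$. Also $m_0H_1\sim\rho$. By \eqref{e:K}, Assumption~\ref{a:flow} therefore implies
\begin{equation}\label{e:equiv}
m_0\K_1=\big(q\cdot(m_0U_1^0)+m_0H_1\big)\jump\sim(qm+\rho)\jump .
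\end{equation}
We shall also use the estimate
\begin{equation}\label{e:PT}
\|m_0P_t-m_0T_t\|\le\int_E(1-F_x(t))\,m_0(dx)\longrightarrow0\qquad(t\downarrow0).
\end{equation}

The following lemma is the reason why a condition on one jump controls all later jumps.

\begin{lemma}\label{l:key}
If $\nu$ is admissible, then $\nu\K_\lambda\ll m_0\K_1$ for all $\lambda\ge0$. Consequently, under Assumptions~\ref{a:flow} and~\ref{a:jump}, the measure $\nu\K_\lambda$ is admissible.
\end{lemma}

\begin{proof}
For fixed $x$ the measures $\K_\lambda(x,\cdot)$, $\lambda\ge0$, have the same null sets. Suppose that $m_0\K_1(C)=0$. Then $Z=\{x:\K_0(x,C)>0\}$ is $m$-null. For $x\in Z$ and $t<\zeta(x)$,
\[
F_x(t)\,\K_0(\phi_t(x),C)=\PP_x\big(t<\tau_1<\infty,\ X(\tau_1)\in C\big).
\]
As $t\downarrow0$, the right side tends to $\K_0(x,C)>0$. Hence $\phi_t(x)\in Z$ for all small $t$, and so $V(x,Z)>0$ for every $x\in Z$. Admissibility now forces $\nu(Z)=0$, that is, $\nu\K_\lambda(C)=0$. The last assertion follows from \eqref{e:equiv}.
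\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
(a) Let both assumptions hold. Then $m_0$ is admissible, and by Lemma~\ref{l:key} so is $m_0\K_1^n$ for every $n$. By \eqref{e:U}, the finite measure
\[
\xi=m_0U_1=\sum_{n=0}^\infty m_0\K_1^nU_1^0
\]
is absolutely continuous with respect to $m$. Since $\xi\ge m_0U_1^0\sim m$, we have $\xi\sim m$. Moreover,
\begin{equation}\label{e:exc}
\xi P_t=e^t\int_t^\infty e^{-s}m_0P_s\,ds\le e^t\xi .
\end{equation}
As $\tau_1>0$, we have $P_t\psi\to\psi$ pointwise as $t\downarrow0$ for bounded continuous $\psi$. Lemma~\ref{l:exc} shows that the kernels $P_t$ define a substochastic semigroup on $L^1(E,\xi)$. As a normed space of measures, this space is $L^1(E,m)$.

Conversely, suppose that the process induces a substochastic semigroup. Then $m_0U_1\ll m$, so \eqref{e:U} gives
\[
m_0U_1^0\ll m,\qquad m_0\K_1U_1^0\ll m .
\]
Strong continuity and \eqref{e:PT} give $\|m_0T_t-m_0\|\to0$. If $m(C)>0$, then $m_0T_t(C)>0$ for small $t$, and thus $m_0U_1^0(C)>0$. This proves Assumption~\ref{a:flow}. Since $m_0\K_1$ is admissible, Assumption~\ref{a:jump} follows from \eqref{e:equiv}.

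(b) By Lemma~\ref{l:S} and \eqref{e:PT}, $\|m_0P_t-m_0\|\to0$ as $t\downarrow0$. The semigroup property then shows that $t\mapsto m_0P_t$ is uniformly continuous in norm. So the set $I=\{t\ge0:m_0P_t\ll m\}$ is closed. It is also stable under addition, because $m_0P_s\ll m_0$ implies $m_0P_{s+t}\ll m_0P_t$.

If $I$ contained arbitrarily small positive numbers, it would be dense and hence equal to $[0,\infty)$. Then $m_0\K_1U_1^0\le m_0U_1\ll m$, and Assumption~\ref{a:jump} would hold by \eqref{e:equiv}. Thus $I\cap(0,\delta)=\emptyset$ for some $\delta>0$. It remains to note that $fP_t\sim m_0P_t$ when $f>0$ a.e.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:flow}]
Condition \eqref{e:ns} says that $m_0T_t\ll m$ for all $t>0$. So the first assertion is contained in Lemma~\ref{l:S}. Then (b) and (c) are equivalent by Theorem~\ref{t:main}(a), and clearly (b) implies (a). If (a) holds, then $m_0T_t\le m_0P_t\ll m$, which gives \eqref{e:ns}. Assumption~\ref{a:jump} then follows from Theorem~\ref{t:main}(b).
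\end{proof}

\subsection{Proof of Theorem~\ref{t:gen}}\label{s:p2}

We apply Section~\ref{s:pert} to $\M,\D,\A,\B$ from Section~\ref{s:gen}. Theorem~\ref{t:transport} and \eqref{e:K} give
\[
R_\lambda\nu=\nu U_\lambda^0,\qquad
K_\lambda\nu=\big(q\cdot(\nu U_\lambda^0)+\nu H_\lambda\big)\jump=\nu\K_\lambda .
\]
By Lemma~\ref{l:key}, $K_\lambda$ maps $\M$ into $\M$. Hence $\B$ maps $\D$ into $\M$, and (i) holds. Condition (ii) holds with equality by \eqref{e:K}. Condition (iii) follows from $\|K_\lambda\nu\|\le\int\EE_x(e^{-\lambda\tau_1})\,|\nu|(dx)$ and $\tau_1>0$. By \eqref{e:U} we have $W_\lambda f=fU_\lambda$, so the operator $G$ of Lemma~\ref{l:kato} is the generator of the induced semigroup.

Since $U_11=w$, we have $\|g\|_*=\int|g|w\,dm$. Thus (a) is Theorem~\ref{t:abs}(a). For $v\ge0$,
\[
\|K^nv\|=\int_E v(x)\,\EE_x(e^{-\tau_n})\,m(dx)\longrightarrow\int_Ev(1-w)\,dm ,
\]
and $\|P(t)v\|=\int v(x)\,\PP_x(t<\tau_\infty)\,m(dx)$. So (b) follows from Theorem~\ref{t:abs}(b).

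For (c), put $s(x)=\sum_{n\ge1}\EE_x(e^{-\tau_n})$. By Theorem~\ref{t:abs}(c), $G=L$ if and only if $\int vs\,dm<\infty$ for all nonnegative $v\in L^1$. This means that $s$ is essentially bounded. In that case $\EE_x(N_t)\le e^ts(x)$ is essentially bounded for every $t$.

Conversely, suppose that $\EE_x(N_t)\le c$ a.e.\ for one $t>0$. Count the jumps in each interval $(kt,(k+1)t]$ and use the Markov property at time $kt$. For every density $v$ this gives
\[
\int_Evs\,dm\le\sum_{k=0}^\infty e^{-kt}\int_EP(kt)v(x)\,\EE_x(N_t)\,m(dx)\le\frac{c}{1-e^{-t}} .
\]
Hence $s$ is essentially bounded. \qed

\subsection{Proof of Theorem~\ref{t:inv}}\label{s:p3}

Let $\mu=f_*m$ and, for $\lambda>0$, let $\pi_\lambda=\lambda\sum_{n\ge1}\mu\K_\lambda^n$. By \eqref{e:U} and the definition of $\pi_\lambda$,
\begin{equation}\label{e:pil}
\lambda\mu U_\lambda=(\lambda\mu+\pi_\lambda)U_\lambda^0,\qquad
\pi_\lambda=(\lambda\mu+\pi_\lambda)\K_\lambda .
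\end{equation}

Suppose that $f_*$ is invariant. No mass is lost under $\PP_\mu$, so (2) holds. For a Borel set $C$ put
\[
a_C(t)=\sum_{n\ge1}\PP_\mu(\tau_n\le t,\ X(\tau_n)\in C)\in[0,\infty].
\]
This function is nondecreasing. By invariance and the Markov property, $a_C(t+s)=a_C(t)+a_C(s)$. Hence $a_C(t)=t\pi(C)$ for $t>0$, where $\pi(C)=a_C(1)$ defines a measure. Therefore
\[
\pi_\lambda(C)=\lambda^2\int_0^\infty e^{-\lambda t}a_C(t)\,dt=\pi(C)
\]
for all $\lambda>0$. Let $\lambda\downarrow0$ in \eqref{e:pil}. We have $\lambda\mu U_\lambda=\mu$ and $\|\lambda\mu U_\lambda^0\|\to\PP_\mu(\tau_1=\infty)=0$. Monotone convergence gives $\mu=\pi U_0^0$ and $\pi=\pi\K_0$.

Now let $\pi$ be any measure as in (1). It is admissible because $\pi U^0_0\ll m$. It is $\sigma$-finite because the strictly positive function $U_0^01$ is $\pi$-integrable. The resolvent identity gives $U_0^0=U_\lambda^0+\lambda U_0^0U_\lambda^0$. Integrating
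\[
T_t\K_\lambda\psi(x)=\EE_x\big[e^{-\lambda(\tau_1-t)}\psi(X(\tau_1));\ t<\tau_1<\infty\big]
\]
over $t$ gives $\K_0=\K_\lambda+\lambda U_0^0\K_\lambda$. Hence
\begin{equation}\label{e:pi}
\mu=(\lambda\mu+\pi)U_\lambda^0,\qquad \pi=(\lambda\mu+\pi)\K_\lambda .
\end{equation}
Iterating the second identity, we get $\pi\ge\pi_\lambda$. If $\pi$ is finite, this gives $\EE_\mu\sum_{n\ge1}e^{-\tau_n}<\infty$, and (2) follows. In general, comparing \eqref{e:pil} with \eqref{e:pi} gives
\[
\mu=\lambda\mu U_\lambda+(\pi-\pi_\lambda)U_\lambda^0 .
\]
Under (2) the measure $\lambda\mu U_\lambda$ has mass one, so the last term vanishes. Thus $\lambda(\lambda-G)^{-1}f_*=f_*$, and $f_*$ is invariant. Since $U_\lambda^01>0$, we also get $\pi=\pi_\lambda$, which proves uniqueness.

Finally, for invariant $f_*$ we have $f_*=Wf_*$ and $\pi(E)=\sum_{n\ge1}\|K^nf_*\|$. By Theorem~\ref{t:abs}(c), $\pi$ is finite if and only if $f_*\in\D(L)$. In that case \eqref{e:pi} reads $f_*=R(\mu+\pi)$ and $\pi=K(\mu+\pi)=\B f_*$. \qed

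\section{Examples}\label{s:ex}

\subsection{Smooth jump maps}

Let $\widetilde E$ be a countable disjoint union of open sets $\widetilde E_i\subseteq\R^{d_i}$. Let $\phi$ be the flow of a complete $C^1$ vector field $b$, and let $m$ be Lebesgue measure on $E$. The maps $\phi_t$ are diffeomorphisms, so \eqref{e:ns} holds. Suppose that the post-jump positions are parametrized by countably many $C^1$ maps, in the sense that
\[
(qm+\rho)\jump\sim\sum_j(\Leb|_{\Theta_j})\circ\Lambda_j^{-1}.
\]
Here $\Lambda_j$ maps an open subset of some $\R^{k_j}$ into $\widetilde E_{i(j)}$, and $\Theta_j$ is a Borel subset of its domain with $\Lambda_j(\Theta_j)\subseteq E$. The parameter may comprise both the pre-jump position and a random input.

\begin{corollary}\label{c:rank}
The process induces a substochastic semigroup if, for every $j$,
\begin{equation}\label{e:rank}
\operatorname{rank}\big[\,D\Lambda_j(\theta)\ \ b(\Lambda_j(\theta))\,\big]=d_{i(j)}
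\quad\text{for a.e. }\theta\in\Theta_j .
\end{equation}
If $b$ and all $\Lambda_j$ are $C^\infty$, this condition is also necessary.
\end{corollary}

\begin{proof}
A countable sum of positive measures is admissible if and only if each term is, so we fix $j$ and drop the index. Put $\Xi(\theta,t)=\phi_t(\Lambda(\theta))$ and
\[
\Omega=\{(\theta,t):\ \theta\in\Theta,\ 0<t<\zeta(\Lambda(\theta))\}.
\]
By Fubini's theorem, $(\Leb|_\Theta)\circ\Lambda^{-1}$ is admissible if and only if $\Omega\cap\Xi^{-1}(Z)$ is null for every null set $Z$. Since $b(\phi_t(y))=D\phi_t(y)b(y)$, we have
\[
D\Xi(\theta,t)=D\phi_t(\Lambda(\theta))\,\big[\,D\Lambda(\theta)\ \ b(\Lambda(\theta))\,\big],
\]
and the first factor is invertible.

Near a point of full rank, $\Xi$ is a projection in suitable $C^1$ coordinates, so preimages of null sets are null there. This proves sufficiency. In the smooth case, the set $Z$ of critical values of $\Xi$ is $\sigma$-compact, and it is null by Sard's theorem. If \eqref{e:rank} fails, then $\Omega\cap\Xi^{-1}(Z)$ has positive measure, because $\zeta>0$.
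\end{proof}

The augmentation of the differential of a reset map by the vector field appears in \cite{Oprea} for deterministic hybrid systems, and the sufficiency argument is close to the use of the coarea formula in \cite{L}. In the next two examples the jumps land on null sets in the interior of $E$, so \cite[Assumption 2.4]{GT} fails.

\emph{A neuron with threshold and reset.} Let $b$ be a $C^\infty$, globally Lipschitz field on $\R^2$ with first component $b_1(v,u)=a(v)-u$. Take $E=\{v<1\}$, $\Gp=\{v=1\}$, $q=0$ and the jump $(1,u)\mapsto(0,\alpha u+\gamma)$. Trajectories leave $E$ transversally through the points $(1,u)$ with $u<a(1)$. The only other possible exit point is $(1,a(1))$, and it lies on a single trajectory. So $\rho$ is equivalent to length on the half-line $u<a(1)$. With $\Lambda(u)=(0,\alpha u+\gamma)$, the matrix in \eqref{e:rank} has determinant $-\alpha(a(0)-\alpha u-\gamma)$. Hence the process induces a substochastic semigroup if and only if $\alpha\ne0$.

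\emph{Interacting neurons.} Let $E=\R^d$, and let $b$ be $C^\infty$ and globally Lipschitz. At a continuous rate $q_i(x)>0$, the coordinate $x_i$ is reset to $0$ and the other coordinates are shifted by constants. This is a model of the type studied in \cite{L}. The $i$th jump map is affine and onto the hyperplane $\{x_i=0\}$. Hence the process induces a substochastic semigroup if and only if, for each $i$, the component $b_i$ is nonzero almost everywhere on that hyperplane.

\subsection{An explosive process}

Consider a bouncing ball with height $y$ and velocity $v$, so that $b(y,v)=(v,-1)$. Let
\[
E=\{y>0\}\cup\{(0,v):v>0\},\qquad \Gp=\{(0,v):v<0\},\qquad q=0,
\]
and let the jump be $(0,v)\mapsto(0,-\alpha v)$ with $0<\alpha<1$. Corollary~\ref{c:rank} applies with $\Lambda(\theta)=(0,\theta)$, $\theta>0$. The first impact has speed $r=\sqrt{v^2+2y}$ and occurs at time $v+r$. The subsequent flights last $2\alpha r,2\alpha^2r,\dots$, so
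\[
w(y,v)=1-\exp\Big(-v-\frac{1+\alpha}{1-\alpha}\sqrt{v^2+2y}\Big).
\]
By Theorem~\ref{t:gen}(b), the generator is a proper extension of the closure of $L$. Theorem~\ref{t:gen}(a) determines it in terms of this explicit weight, which tends to zero at the origin, where the jumps accumulate.

\subsection{A kinetic model with resetting}

Let $d\ge2$, $E=\R^d\times S^{d-1}$, $\phi_t(x,v)=(x+tv,v)$ and $m=\Leb\times\sigma$, where $\sigma$ is the uniform distribution on the sphere. At rate $q=1$ the particle is moved to a position drawn from a probability measure $\kappa$ and receives a uniform direction. Thus $\jump((x,v),\cdot)=\kappa\times\sigma$.

\begin{corollary}
The process induces a substochastic semigroup if and only if, for $\sigma$-a.e.\ $v$, the orthogonal projection of $\kappa$ onto $v^\perp$ is absolutely continuous with respect to Lebesgue measure on $v^\perp$. In that case the semigroup is stochastic and $G=L$.
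\end{corollary}

\begin{proof}
The flow preserves $m$, so we have to decide when $\kappa\times\sigma$ is admissible. Let $m(Z)=0$. By Fubini's theorem, for $\sigma$-a.e.\ $v$, almost every line parallel to $v$ meets the section $\{x:(x,v)\in Z\}$ in a set of length zero. If the projection of $\kappa$ onto $v^\perp$ is absolutely continuous, then $\kappa$-a.e.\ $x$ lies on such a line, and $V((x,v),Z)=0$. This proves sufficiency.

Conversely, $(\kappa\times\sigma)U_0^0=\kappa_v(dx)\,\sigma(dv)$ with $\kappa_v=\int_0^\infty e^{-t}\,\kappa*\delta_{tv}\,dt$. If this measure has a density, then so does $\kappa_v$ for $\sigma$-a.e.\ $v$, by uniqueness of disintegration. The measures $\kappa_v$ and $\kappa$ have the same projection onto $v^\perp$, which proves necessity. The last assertion follows from Theorem~\ref{t:gen}, since $N_t$ has mean $t$.
\end{proof}

If $\kappa$ has compact support and $\iint|x-y|^{1-d}\,\kappa(dx)\kappa(dy)<\infty$, then almost all of its projections onto hyperplanes are absolutely continuous \cite[Theorem 9.7]{Mattila}. For $d=2$ this covers the natural measure on the product of two middle-thirds Cantor sets, which has dimension $\log4/\log3>1$. Then $\kappa\times\sigma$ is singular and charges no smooth hypersurface of $E$, so the example cannot be handled by cutting $E$ along hypersurfaces and treating them as incoming boundaries.

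Dimension alone does not decide the matter. In the plane, the condition holds for normalized length on a segment. It fails for the natural measure on the four-corner Cantor set of dimension one. That set is purely unrectifiable and has finite length, so almost all of its projections are null \cite[Theorem 18.1]{Mattila}.

\appendix
\section{Strong continuity and the transport operator}\label{s:app}

The first lemma belongs to the standard theory of excessive measures. Its use with a measure obtained from the resolvent, as in \eqref{e:exc}, is also known; see \cite[Proposition 2.10]{BCR1} and \cite[Proposition 2.12]{BCR2}. We give a proof in the form that we need.

\begin{lemma}\label{l:exc}
Let $\{\Pi_t\}_{t\ge0}$ be a semigroup of sub-Markov Borel kernels on a metric space $Y$, with $\Pi_0=I$. Suppose that $\Pi_t\psi\to\psi$ pointwise as $t\downarrow0$ for every bounded continuous $\psi$. Let $\xi$ be a finite Borel measure with $\xi\Pi_t\le e^t\xi$ for all $t$. Then the maps $\nu\mapsto\nu\Pi_t$ form a substochastic semigroup on $L^1(Y,\xi)$.
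\end{lemma}

\begin{proof}
If $\nu\ll\xi$, then $\nu\Pi_t\ll\xi\Pi_t\ll\xi$. So we have a semigroup of positive contractions, and only strong continuity is in question. Let $f$ be bounded and continuous, and let $f_t$ be a bounded Borel density of $(f\xi)\Pi_t$ with respect to $\xi$. With norms in $L^2(\xi)$, the Cauchy--Schwarz inequality gives
\[
\|f_t\|_2^2=\int f\,\Pi_tf_t\,d\xi
\le\|f\|_2\Big(\int\Pi_t(f_t^2)\,d\xi\Big)^{1/2}\le e^{t/2}\|f\|_2\|f_t\|_2 .
\]
Consequently,
\[
\|f_t-f\|_2^2\le(e^t+1)\|f\|_2^2-2\int f\,\Pi_tf\,d\xi\longrightarrow0 .
\]
Since $\xi$ is finite, $f_t\to f$ in $L^1(\xi)$. Bounded continuous functions are dense in $L^1(\xi)$, and the result follows.
\end{proof}

\begin{lemma}\label{l:S}
Under Assumption~\ref{a:flow}, the maps $f\mapsto fT_t$ form a substochastic semigroup on $L^1$. If $\phi$ is a flow and $m_0T_t\ll m$ for all $t>0$, then Assumption~\ref{a:flow} holds.
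\end{lemma}

\begin{proof}
For the first assertion, apply Lemma~\ref{l:exc} to $T_t$ and $\xi=m_0U_1^0\sim m$. The inequality $\xi T_t\le e^t\xi$ is obtained as in \eqref{e:exc}.

For the second, regard $m_0$ as a measure on $\widetilde E$ and put $\xi=\int_\R e^{-|s|}\,m_0\circ\phi_s^{-1}\,ds$. Then $\xi\circ\phi_t^{-1}\le e^{|t|}\xi$ for all real $t$. We claim that $m_0\ll\xi$.

By the Lebesgue decomposition there is a Borel set $Z$ with $\xi(Z)=0$ such that $m_0$ restricted to the complement of $Z$ is absolutely continuous with respect to $\xi$. For a.e.\ $t>0$ we have $m_0T_t(Z)\le m_0(\phi_t^{-1}(Z))=0$. Together with $m_0T_t\ll m_0$, this gives $m_0T_t\ll\xi$ for such $t$. The set $\phi_t(Z)=\phi_{-t}^{-1}(Z)$ is Borel and $\xi$-null. Hence
\[
0=m_0T_t(\phi_t(Z))=\int_{Z\cap E}F_x(t)\,m_0(dx).
\]
Letting $t\downarrow0$ through these values gives $m_0(Z)=0$, which proves the claim.

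Lemma~\ref{l:exc}, applied on $\widetilde E$ to $\Pi_t\psi=\psi\circ\phi_t$, now gives $\|m_0\circ\phi_t^{-1}-m_0\|\to0$. Also $\|m_0\circ\phi_t^{-1}-m_0T_t\|=\int(1-F_x(t))\,m_0(dx)\to0$. So $m_0T_t\to m_0$ in norm, which implies $m\ll m_0U_1^0$. The reverse relation follows from $m_0T_t\ll m$ by integration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:transport}]
Let $\lambda>0$. We begin with two facts about test functions.

First, let $g$ and $h$ be bounded Borel functions on $E$ and $\Gp$, respectively. Put
\begin{equation}\label{e:test}
\psi=U_\lambda^0g+H_\lambda h\ \text{ on }E,\qquad \psi=h\ \text{ on }\Gp .
\end{equation}
For finite $t\le t_+(x)$ with $Q_t(x)<\infty$, the definitions give
\[
\psi(x)=\int_0^te^{-\lambda s-Q_s(x)}g(\phi_s(x))\,ds+e^{-\lambda t-Q_t(x)}\psi(\phi_t(x)).
\]
Solving for $\psi(\phi_t(x))$ shows that it is absolutely continuous in $t$. Differentiating, we find that $\psi$ is a test function with $\X\psi=(\lambda+q)\psi-g$.

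Second, let $\psi$ be any test function. For $t<\zeta(x)$ the product rule gives
\[
\psi(x)-e^{-\lambda t-Q_t(x)}\psi(\phi_t(x))
=\int_0^te^{-\lambda s-Q_s(x)}\big((\lambda+q)\psi-\X\psi\big)(\phi_s(x))\,ds .
\]
Let $t\uparrow\zeta(x)$. The integral converges absolutely, since $U_\lambda^0(\lambda+q)\le1$. The exponential on the left tends to zero unless $\zeta(x)=t_+(x)<\infty$ and $Q_{t_+(x)}(x)<\infty$. In that remaining case $\psi(\phi_t(x))\to\psi(\phi_{t_+(x)}(x))$. Therefore
\begin{equation}\label{e:dynkin}
\psi=U_\lambda^0\big((\lambda+q)\psi-\X\psi\big)+H_\lambda\psi\quad\text{on }E .
\end{equation}

\emph{Uniqueness.} Suppose that a finite signed measure on $E\cup\Gp$ annihilates all test functions. For bounded continuous $g$, the functions $\lambda U_\lambda^0g$ converge boundedly to $g$ as $\lambda\to\infty$. So \eqref{e:test} with $h=0$ shows that the measure vanishes on $E$. Then \eqref{e:test} with $g=0$ shows that it vanishes on $\Gp$. Thus $\T$ and $\Tr$ are well defined and linear.

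\emph{Solving the resolvent equation.} Let $\nu\in\M$ and $f=\nu U_\lambda^0$. Then $f\in L^1$, and $\int(\lambda+q)|f|\,dm\le\|\nu\|$ by \eqref{e:K}. Integrating \eqref{e:dynkin} with respect to $\nu$ gives \eqref{e:green} with
\[
\T f=(\lambda+q)f-\nu,\qquad \Tr f=\nu H_\lambda .
\]
So $f\in\D$ and $(\lambda-\A)f=\nu$. In particular, $\D$ contains $\lambda vU_\lambda^0$ for every $v\in L^1$. These functions tend to $v$ as $\lambda\to\infty$, by Lemma~\ref{l:S}. Hence $\D$ is dense.

\emph{Injectivity.} Let $f\in\D$. Inserting \eqref{e:test} with $h=0$ into \eqref{e:green} gives
\begin{equation}\label{e:rep}
f=(\lambda f-\A f)U_\lambda^0\quad\text{for all }\lambda>0 .
\end{equation}
Thus $\lambda-\A$ is injective.

\emph{The range.} It remains to show that $\nu=\A f$ belongs to $\M$ for every $f\in\D$. By \eqref{e:rep}, $\nu U_\lambda^0=\lambda fU_\lambda^0-f\in L^1$ for all $\lambda>0$. Let $m(Z)=0$ and $Z'=\{x:V(x,Z)>0\}$. Then $m(Z')=0$ by Assumption~\ref{a:flow}. For every $x\in E$,
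\[
V(\phi_t(x),Z)=\int_t^{\zeta(x)}\one_Z(\phi_s(x))\,ds\ \uparrow\ V(x,Z)\qquad(t\downarrow0),
\]
so $\one_{Z'}(\phi_t(x))\to\one_{Z'}(x)$. For bounded continuous $g$, dominated convergence now gives
\[
0=\int_E\lambda U_\lambda^0(\one_{Z'}g)\,d\nu\longrightarrow\int_{Z'}g\,d\nu\qquad(\lambda\to\infty).
\]
Hence the restriction of $\nu$ to $Z'$ is zero, that is, $|\nu|(Z')=0$. So $|\nu|$ is admissible.
\end{proof}

\end{document}
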